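\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Certifying anyonic fractional statistics with a tight braiding inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A braiding phase measured on a quantum processor can originate in the
control pulses alone. Here we prove that every mixture of short-range
entangled states obeys $v_a+v_b\le 1+\sqrt{(1+M)/2}$, where $v_a$ and $v_b$
are the visibilities of two crossing anyon interferometers and $M$ is the
real part of the measured braiding amplitude. The inequality applies to
Abelian and non-Abelian anyons and is tight for every $M$. For the toric
code, two measurement settings and a mean visibility above $1/2$ certify a
circuit depth proportional to the loop size. An error-corrected version
tolerates any qubit loss rate below $50\%$. We prove that this is optimal,
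because at any higher rate the long-range entanglement is gone.
\end{abstract}
\maketitle

Carrying one quasiparticle around another in a plane can multiply the wave
function by a phase, or even by a matrix~\cite{Wilczek,Kitaev}. In a spin
system, such anyonic statistics is a property of the entangled state that
hosts the particles. A quantum processor, however, supplies both the state
and the operations that move the particles. An experiment must therefore
establish that its signal could not have come from a trivial state.

The standard example is the toric code~\cite{Kitaev}, which has a qubit at
the midpoint of each edge of a square lattice and the Hamiltonian
\begin{equation}
H=-\sum_v A_v-\sum_f B_f .
\end{equation}
Here $A_v$ is the product of Pauli $X$ on the edges meeting at vertex $v$,
and $B_f$ is the product of $Z$ around face $f$. A string $Z(\gamma)$ along
a lattice path creates $e$ particles at its ends, and a string
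$X(\gamma^*)$ along a dual path creates $m$ particles. An $e$ string and an
$m$ string that cross once anticommute, which gives the braiding phase $\pi$.

Following the proposal of Ref.~\cite{Han}, Zhong \textit{et al.}\ measured
this phase on a four-qubit Greenberger-Horne-Zeilinger (GHZ) state of a
superconducting circuit~\cite{Zhong}. Later experiments reached larger
lattices~\cite{Song,Satzinger} and non-Abelian anyons~\cite{Iqbal,Xu,Lo}.
The phase by itself does not test the state. With $A=X_1X_2X_3X_4$, the
Ramsey sequence of Ref.~\cite{Zhong} is
$e^{i\pi Z_1/4}Ae^{-i\pi Z_1/4}=iZ_1A$, and it reverses $A$ on the product
state $\ket{+}^{\otimes4}$ too. Entanglement was verified separately, by
tomography, which does not scale.

It is known that braiding of \emph{deformable} strings is impossible in the
output of a shallow circuit. This follows from Haah's twist
product~\cite{Haah}, or from an argument of Bravyi described in
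Ref.~\cite{AT}. The quantitative versions concern states near an ideal one.
They cover low energy density~\cite{Tikku}, overlap with exact anyonic
states~\cite{Li}, exact loop symmetries~\cite{Lessa}, and arbitrary local
noise below a sufficient constant strength~\cite{KM}. The closest measurable
criterion is that of Cong \textit{et al.}, in which error-corrected loops
exceeding $1-\epsilon$ certify order up to a length of order
$\epsilon^{-1/2}$~\cite{Cong}. To our knowledge, the largest braiding signal
that a trivial state can produce has not been determined.

Here we determine it. The resulting test uses two loops, assumes no
algebraic relation between the strings, and has a threshold independent of
the length being certified. For the toric code we extend it to arbitrary
decoders on an annulus, and use it to locate exactly the loss rate at which
long-range entanglement disappears. Finally we remove the assumption that
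the gates are geometrically local. All results are analytical, and we report
no new experiment.

We begin with the geometry. Distances are measured in the maximum norm, in
lattice units. For odd $L$, let $\gamma$ be the boundary of the square
$[0,L]^2$ and $\gamma^*$ the boundary of $[L/2,3L/2]^2$, which lies on the
dual lattice. Cut each loop at its lower-left and upper-right corners. The
bottom and right sides form the halves $\gamma_1$ and $\gamma_1^*$, which
cross once. The left and top sides form $\gamma_2$ and $\gamma_2^*$, which
also cross once. Fix an integer $0\le w<L/4$. The \emph{band} of a half is
the set of qubits within distance $w$ of it.

The states to be excluded are mixtures of components $U\ket{\Omega}$, with
ancillas traced out~\cite{Hastings}. Here $\ket{\Omega}=\ket{0\cdots0}$ is a
product state of finite-dimensional input sites, and the unitary $U$ may
vary between components. For an operator $O$ write $\hat O=U^\dagger OU$.
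The \emph{cone} of a band is the set of inputs on which $\hat O$ can act
when $O$ is supported in that band. We call a state \emph{trivial} if it has
a decomposition in which every component satisfies
\begin{equation}\label{cond}
\text{no input lies in three of the four cones.}
\end{equation}

A state has \emph{range} $r$ if, in each component, every qubit depends only
on inputs within distance $r$. This includes $r$ layers of noisy gates of
diameter at most one, with unlimited shared randomness. Every state with
\begin{equation}\label{range}
r+w<L/4
\end{equation}
is trivial. Indeed, any three halves include both halves of one loop and a
half of the other. A point within $r+w$ of both halves of a loop is within
$r+w$ of one of its cut corners. These corners are at distance
$L/2>2(r+w)$ from the other loop.

Now let $S_k$ and $T_k$ ($k=1,2$) be any operators of norm at most one,
supported in the bands of $\gamma_k$ and $\gamma_k^*$ respectively. In an
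experiment, $S_1$ and $S_2$ are meant to create the same pair of $a$ anyons
along two routes, and $T_1$ and $T_2$ the same pair of $b$ anyons. Define
\begin{gather}
v_a=|\langle S_1^\dagger S_2\rangle|,\qquad
v_b=|\langle T_1^\dagger T_2\rangle|,\nonumber\\
M_k=\operatorname{Re}\langle (T_kS_k)^\dagger S_kT_k\rangle,\qquad
M=\tfrac12(M_1+M_2).
\end{gather}
For unitary strings, each is a Ramsey signal of a control qubit that selects
between two operations. The visibilities $v_a$ and $v_b$ compare the two
routes, and $M_k$ compares the two orders of crossing.

\textit{Theorem 1.} Every trivial state satisfies
\begin{equation}\label{main}
v_a+v_b\le 1+\sqrt{\frac{1+M}{2}} .
\end{equation}
For each $M\in[-1,1]$, equality is attained by a product state and unitary
strings.

\textit{Proof.} The left side is convex in the state and the right side is
concave, so it suffices to treat one component. Let $C_k$ be the
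intersection of the cones of $\gamma_k$ and $\gamma_k^*$, and let $\Pi_k$
project $C_k$ onto $\ket0$. Put
\[
x_k=\|\Pi_k\hat S_k\ket\Omega\|,\qquad y_k=\|\Pi_k\hat T_k\ket\Omega\| .
\]
By (\ref{cond}), $\hat S_1$ does not act on $C_2$ and $\hat S_2$ does not
act on $C_1$. As in Bravyi's argument~\cite{AT,Li}, we can therefore insert
both projectors:
\[
\bra\Omega\hat S_1^\dagger\hat S_2\ket\Omega
=\bra\Omega\hat S_1^\dagger\Pi_1\Pi_2\hat S_2\ket\Omega .
\]
Hence $v_a\le x_1x_2$, and likewise $v_b\le y_1y_2$, so that
\begin{equation}\label{split}
v_a+v_b\le\tfrac12\sum_{k}(x_k^2+y_k^2).
\end{equation}

It remains to bound one crossing. Drop the index $k$ on all but $M_k$, and
write $x=\cos\alpha$ and $y=\cos\beta$ with $\alpha,\beta\in[0,\pi/2]$. The
two cones are $I\cup C$ and $C\cup J$, with $I$, $C$, $J$ disjoint. Ordering
the factors this way, there are unit vectors $\phi$ and $\chi$ with
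\[
\Pi\hat S\ket{0,0,0}=x\ket{\phi,0,0},\quad
\Pi\hat T\ket{0,0,0}=y\ket{0,0,\chi}.
\]
Let $\ket u=\ket{\phi,0,\chi}$. Since $\hat T$ does not act on $I$, we have
$\bra u\hat T\ket{\phi,0,0}=y$. The vectors $\hat S\ket\Omega$ and
$\hat T^\dagger\ket u$ thus have components $x$ and $y$ along
$\ket{\phi,0,0}$. Their orthogonal remainders have norms at most
$\sin\alpha$ and $\sin\beta$. It follows that
\[
\operatorname{Re}\bra u\hat T\hat S\ket\Omega
\ge xy-\sin\alpha\sin\beta=\cos(\alpha+\beta).
\]
Using $\ket{0,0,\chi}$ instead gives the same bound for $\hat S\hat T$, with
the same vector $\ket u$. Adding the two,
\[
2\cos(\alpha+\beta)\le\|(\hat S\hat T+\hat T\hat S)\ket\Omega\|
\le\sqrt{2+2M_k}.
\]
Because $0\le\cos(\alpha-\beta)\le1$,
\[
x^2+y^2=1+\cos(\alpha+\beta)\cos(\alpha-\beta)
\le1+\sqrt{\tfrac{1+M_k}{2}} .
\]
Equation~(\ref{split}) and concavity of the square root give (\ref{main}).

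For equality, prepare all qubits in $\ket0$. On the qubit at crossing $k$,
take $S_k=Z\cos\alpha+X\sin\alpha$ and $T_k=Z\cos\alpha-X\sin\alpha$, with
$0\le\alpha\le\pi/4$. Then $v_a=v_b=\cos^2\alpha$ and $M=\cos4\alpha$, and
both sides equal $1+\cos2\alpha$. \hfill$\square$

An ideal anyonic state has $v_a=v_b=1$, and $M$ is the real part of the
monodromy scalar of $a$ and $b$~\cite{Bonderson}. It violates (\ref{main})
whenever $M<1$. The strings may be deep circuits, as in non-Abelian
models~\cite{Liu}, since only their supports matter. At the ideal value of
$M$, the mean visibility $(v_a+v_b)/2$ must exceed the following thresholds:
\begin{center}
\begin{tabular}{lcc}
\hline
Anyons & $M$ & Threshold\\
\hline
Toric code, $e$ and $m$ & $-1$ & $1/2$\\
$\mathbb Z_3$ code, $e$ and $m$ & $-1/2$ & $3/4$\\
Fibonacci, $\tau$ and $\tau$ & $(\sqrt5-3)/2$ & $0.778$\\
Ising, $\sigma$ and $\sigma$ & $0$ & $0.854$\\
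\hline
\end{tabular}
\end{center}

For Pauli strings $M=-1$ identically, and the inequality reads
$|\langle Z(\gamma)\rangle|+|\langle X(\gamma^*)\rangle|\le1$. This too is
tight: put the two crossing qubits in any common real state, the rest of
$\gamma$ in $\ket0$, and the rest of $\gamma^*$ in $\ket+$. The cell of
Ref.~\cite{Zhong} gives the smallest instance, with $S_k=Z_k$, $T_1=X_1X_4$
and $T_2=X_2X_3$. There it reduces to a known witness against fully
separable states~\cite{Toth}. On a large lattice, a violation excludes every
range below $L/4$. This order is optimal, since depth $O(L)$ suffices to
prepare a patch containing the loops~\cite{Satzinger}.

Noise makes bare loops decay exponentially in $L$. The known remedy is to
correct each loop using nearby stabilizers~\cite{Cong,KM,Rakovszky}, and we
next show that this leaves the threshold unchanged. Let $\mathcal N$ be the
annulus of faces lying entirely within distance $w$ of $\gamma$. Let
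$\mathcal N^*$ be the corresponding annulus of dual faces, that is vertices,
around $\gamma^*$. Each edge may also carry a flag qubit, read in the $Z$
basis, which reports loss. Define
\begin{equation}
W_e=Z(\gamma)\,g_e,\qquad W_m=X(\gamma^*)\,g_m .
\end{equation}
Here $g_e=\pm1$ is an arbitrary function of the $B_f$ and the flags in
$\mathcal N$, and $g_m=\pm1$ is an arbitrary function of the $A_v$ and the
flags in $\mathcal N^*$. A decoder may use its whole annulus, so these loops
need not factor into two strings and Theorem~1 does not apply directly.

\textit{Theorem 2.} For all decoders, every trivial state satisfies
\begin{equation}\label{decoded}
|\langle W_e\rangle|+|\langle W_m\rangle|\le1 .
\end{equation}

\textit{Proof.} Again take one component. Expand $g_e$ in monomials, and
assign each stabilizer or flag to a band that contains it. Then $W_e$ is a
linear combination of products $S_1S_2$. Each $S_k$ is a Hermitian Pauli
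operator in the band of $\gamma_k$, equal to $Z(\gamma_k)$ times stabilizers
and flags. Expand $W_m$ in products $T_1T_2$ in the same way. The ends of
each string lie outside the other annulus, so every $S_k$ anticommutes with
every $T_k$.

With $I$, $C_k$, $J$ as before, write
\[
\hat S_k=\sum_{ij}\ket i\!\bra j_I\otimes s_{ij},\qquad
\hat T_k=\sum_{i'j'}t_{i'j'}\otimes\ket{i'}\!\bra{j'}_J .
\]
Since $I$ and $J$ are disjoint, $\{\hat S_k,\hat T_k\}=0$ forces
$\{s_{ij},t_{i'j'}\}=0$ for all indices. Let $\mathcal S_k$ be the span of
all products of an odd number of the operators $s_{ij}$, collected from all
the $S_k$. Define $\mathcal T_k$ likewise. Both spaces are closed under
adjoints and odd powers, and every element of $\mathcal S_k$ anticommutes
with every element of $\mathcal T_k$.

Let $\sigma_k$ be the Hilbert-Schmidt projection of $\ket0\!\bra0_{C_k}$
onto $\mathcal S_k$. It is Hermitian, and $\bra0s\ket0=\Tr(\sigma_ks)$ for
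all $s\in\mathcal S_k$. The operator $s_k=\operatorname{sgn}\sigma_k$, with
$\operatorname{sgn}0=0$, is an odd polynomial in $\sigma_k$ and so lies in
$\mathcal S_k$. Therefore
\[
x_k:=\|\sigma_k\|_1=\bra0s_k\ket0 .
\]
Define $t_k\in\mathcal T_k$ and $y_k=\bra0t_k\ket0$ in the same way.
Anticommutation gives $(x_ks_k+y_kt_k)^2\le x_k^2+y_k^2$. The expectation of
$x_ks_k+y_kt_k$ in $\ket0$ is $x_k^2+y_k^2$, so $x_k^2+y_k^2\le1$. This is a
complementarity relation of a familiar kind~\cite{Englert,Toth}.

Finally, let $V=\bra0\hat W_e\ket0$, with the matrix element taken only over
inputs outside $C_1\cup C_2$. Then $\|V\|\le1$. Inserting a basis of those
inputs between $\hat S_1$ and $\hat S_2$, and using (\ref{cond}), shows that
$V\in\mathcal S_1\otimes\mathcal S_2$. Consequently
\[
|\langle W_e\rangle|=|\Tr[V(\sigma_1\otimes\sigma_2)]|\le x_1x_2 .
\]
Similarly $|\langle W_m\rangle|\le y_1y_2$, and the Cauchy-Schwarz
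inequality gives $x_1x_2+y_1y_2\le1$. \hfill$\square$

The test needs two settings: all code qubits are read in the $Z$ basis, or
all in the $X$ basis. Take $N$ independent runs of each. By Hoeffding's
inequality, a trivial state gives an estimate of
$\langle W_e\rangle+\langle W_m\rangle$ above $1+\delta$ with probability at
most $e^{-N\delta^2/4}$, for every $L$.

To see that a noisy toric code passes, we adapt the counting argument of
Dennis \textit{et al.}~\cite{Dennis}. Suppose that Pauli errors, including
readout flips, hit all of any $\ell$ given qubits with probability at most
$p^\ell$. Let $E$ be the set of bit flips on edges of $\mathcal N$. Choose a
smallest set $E'$ of such edges with the same syndrome on $\mathcal N$, and
put $g_e=(-1)^{|E'\cap\gamma|}$. If $W_e=-1$, the symmetric difference of
$E$ and $E'$ has no syndrome and crosses $\gamma$ an odd number of times. It
then contains a self-avoiding dual path across the annulus, of length
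$\ell\ge2w+1$. At least half of this path lies in $E$, since otherwise
adding it to $E'$ would make $E'$ smaller. There are at most $4L\,3^{\ell-1}$
such paths, and each is half covered with probability at most
$2^\ell p^{\ell/2}$. For $\lambda=6\sqrt p<1$,
\begin{equation}\label{pauli}
\Pr[W_e=-1]\le\frac{4L}{3}\,\frac{\lambda^{2w+1}}{1-\lambda},
\end{equation}
and the same holds for $W_m$. Thus for $p<1/36$ a width $w=O(\log L)$ brings
the left side of (\ref{decoded}) to $2-o(1)$.

Under loss, each qubit is independently replaced with probability $q$ by a
maximally mixed one, and its flag is raised. The decoder now chooses $E'$
among the lost edges, so failure requires a path of lost edges across the
annulus~\cite{Stace}. We use the following fact about bond percolation on
the square lattice~\cite{Kesten}. For each density below $1/2$ there is a
$\kappa>0$ such that the cluster of a given vertex reaches distance $\ell$
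with probability at most $e^{-\kappa\ell}$. For $q<1/2$ it gives
\begin{equation}\label{loss}
\Pr[W_e=-1]\le4Le^{-2\kappa w},
\end{equation}
and again the same holds for $W_m$. The next result shows that no test of
long-range entanglement has a higher loss threshold.

\textit{Theorem 3.} Let $\rho_q$ be any ground state of the $n$-qubit toric
code on a square torus, after loss at rate $q$.
(i) If $q<1/2$, there is a $c=c(q)>0$ such that every state $\rho'$ of range
$r$ has fidelity
\begin{equation}
\|\sqrt{\rho_q}\sqrt{\rho'}\|_1^2\le4e^{-cn/(r+1)^2}.
\end{equation}
(ii) If $q>1/2$, then $\rho_q$ is within trace distance $1/n$ of a state of
range $O(\log n)$.

\textit{Proof.} (i) We repeat the test in disjoint patches, as was done for
exact states in Ref.~\cite{Li}. Let $L$ be the smallest odd integer above
$\max(L_0,8r)$ and let $w=\lfloor L/8\rfloor$, so that (\ref{range}) holds.
A test and its cones fit inside a square of side $2L$. If no such square
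fits on the torus, the claim is vacuous for small $c$. Otherwise there are
$K\ge n/(32L^2)$ disjoint squares.

Say that a square passes if the commuting observables $W_e$ and $W_m$ both
equal $+1$. In each component of $\rho'$ the squares are independent,
because their cones are disjoint. By Theorem~2, each passes with probability
at most $3/4$. In $\rho_q$ the squares are also independent. By
(\ref{loss}), each passes with probability at least $11/12$ if $L_0(q)$ is
large enough.

Consider the event that at least $5K/6$ squares pass. By Hoeffding's
inequality, its probability is at most $e^{-K/72}$ in $\rho'$ and at least
$1-e^{-K/72}$ in $\rho_q$. Fidelity cannot decrease under this two-outcome
measurement, so it is at most $4e^{-K/72}$. Since $L=O(r+1)$, (i) follows.

(ii) Condition on the set $G$ of surviving edges. It is a subcritical
percolation on both the lattice and its dual. Let
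$D=\lceil2\kappa^{-1}\ln n\rceil$. We may assume that the torus has side
greater than $2D+2$, since otherwise every state has range $O(D)$. There are
$n$ vertices and faces in total. Hence, except with probability
$ne^{-\kappa D}\le1/n$, every cluster and every dual cluster of $G$ fits in
a box of side $2D$.

Fix such a $G$. A Pauli operator on $G$ has zero expectation unless it
commutes with all $A_v$ and $B_f$. In that case it is, up to a phase, a
product of operators $Z(z)$ and $X(z^*)$, where $z$ is a cycle in one
cluster and $z^*$ is a dual cycle in one dual cluster. These cycles are
contractible, so the operators are stabilizers. The reduced state $\rho_G$
is therefore proportional to the projector onto their joint $+1$ eigenspace.

Partition $G$ into blocks $Q=P\cap P^*$, where $P$ is a cluster and $P^*$ is
a dual cluster. For $z\subset P$ and $z^*\subset P^*$, the set $z\cap z^*$
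has even size and lies in $Q$. So the restrictions $Z(z\cap Q)$ and
$X(z^*\cap Q)$ commute, and no other cluster acts on $Q$. (This is the
structure used by Bravyi and Vyalyi for commuting Hamiltonians~\cite{BV}.)
Choose a joint eigenbasis of the restrictions in each block. Products of
these basis vectors diagonalize every $Z(z)$ and $X(z^*)$, and hence
$\rho_G$.

Thus $\rho_G$ is a mixture of states that are products over blocks of
diameter at most $2D$. Each is prepared by one unitary per block and has
range $2D$. The flags and lost qubits are in a mixture of product states.
Averaging over $G$, with any product state substituted for the exceptional
sets, proves (ii). \hfill$\square$

By (\ref{pauli}), part (i) also holds for independent Pauli noise with
$p<1/36$. It extends the $n/r^2$ entanglement bound of Ref.~\cite{Li} to
noisy states with no exact loop symmetry. Chen and Grover argued that the
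decohered toric code becomes short-range entangled at its decoding
threshold~\cite{CG}. Rigorous results are known for weak noise~\cite{KM},
for strong dephasing~\cite{Manoj}, and for noise that preserves one loop
symmetry~\cite{Negari}. Theorem~3 proves that the two transitions coincide
for loss, whose decoding threshold is $1/2$~\cite{Stace}.

Hardware with long-range gates needs one more precaution, because a single
Bell pair joining the two crossings can violate (\ref{main}). We exclude
this by placing the loops at random, independently of the preparation.
Displace each of the eight lines that carry the sides of $\gamma$ and
$\gamma^*$, upward or to the right, by an independent uniform integer in
$[0,L/4)$. The loops become rectangles. Parallel lines stay more than $L/4$
apart, so the crossings persist and the string ends remain outside the other
annulus. We now average $v_a$, $v_b$, $M$ and $|\langle W_{e,m}\rangle|$
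over the placement.

\textit{Theorem 4.} Consider a mixture of states prepared from product
states by $d$ layers of two-qubit gates, with arbitrary connectivity and any
number of ancillas. If the averaged form of (\ref{main}) or (\ref{decoded})
is violated by $\delta>0$, then
\begin{equation}
d\ge\tfrac13\log_2(\delta L)-\log_2(2w+1)-O(1).
\end{equation}

\textit{Proof.} We count light cones, in the spirit of Ref.~\cite{BGK}. Fix
a component. Each output depends on at most $2^d$ inputs, and each input
affects at most $2^d$ outputs. The bands can reach only $O(L^2)$ qubits, so
there are $O(8^dL^2)$ ordered triples of these qubits, repetitions allowed,
that share an input.

A qubit lies in a given band only if one of the two lines of that half
passes within $w$ of it. This has probability at most $8(2w+1)/L$, and
different halves use independent lines. By a union bound over triples of
qubits and triples of bands, (\ref{cond}) fails with probability
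\[
\eta=O\!\left(8^d(2w+1)^3/L\right).
\]
When it fails, the left side of either inequality exceeds the right side by
at most one. Averaging over placements and components, and using concavity
in $M$, gives $\delta\le\eta$. \hfill$\square$

With $w=O(\log L)$, the test certifies depth $\Omega(\log L)$ for all
$p<1/36$ or $q<1/2$. This is a measurable, noise-tolerant counterpart of the
bound of Aharonov and Touati~\cite{AT}, and its order is
optimal~\cite{Aguado}. For large $L$, no arrangement of Bell pairs passes by
a fixed margin. A GHZ state of the whole lattice does not pass either, since
its restriction to the bands is a mixture of product states.

In conclusion, we have found the exact trade-off between mean loop
visibility and the braiding signal $M$ for short-range entangled states. It
turns a braiding measurement of the kind made in Ref.~\cite{Zhong} into a
certificate of long-range entanglement, with a number of runs independent of
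system size. The certificate trusts the supports of the strings in
Theorem~1, and the single-qubit measurement bases in Theorem~2. Its depth
bounds do not apply to preparations that use post-selection or long-range
feed-forward, which can create true topological order in constant depth. The
Pauli rate $1/36$ is only a sufficient condition. We have not shown that the
test reaches the optimal Pauli threshold, and we have not extended Theorem~2
to non-Abelian decoders.

Note: Nonlocal games~\cite{Hart} and self-tests~\cite{Froes} give
complementary certificates for toric code states. They use untrusted
measurements and instead restrict communication between the parties.

\end{document}
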